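\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older continuity for complex Hessian equations]
{A short proof of H\"older continuity for complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.~C.~Nguyen's theorem on the H\"older continuity of
solutions to the complex Hessian equation with density in $L^p$, $p>n/m$,
$1<m<n$, with no loss in the exponents. It rests only on the solvability of the
Dirichlet problem and the comparison principle. One further lemma removes the
hypotheses on the density near the boundary.
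\end{abstract}

\maketitle

\section*{Introduction}

Let $1<m<n$, and let $\Omega\subset\bC^n$ be a smoothly bounded, strongly
$m$-pseudoconvex domain with defining function $\rho$. Given
$\phi\in C(\partial\Omega)$ and $0\le f\in L^p(\Omega)$, $p>n/m$, we study the
problem
\begin{equation}\label{heq}
\begin{cases}
 u\in SH_m(\Omega)\cap C(\bar\Omega),\\
 H(u):=(dd^cu)^m\wedge\beta^{n-m}=f\beta^n &\text{in }\Omega,\\
 u=\phi &\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\beta=dd^c|z|^2$ and $SH_m$ denotes the $m$-subharmonic functions.

The theory of weak solutions to this equation was started by B\l ocki
\cite{Bl}. Dinew and Ko\l odziej \cite{DK} showed that \eqref{heq} has a unique
solution, extending Ko\l odziej's theorem \cite{K1} on the Monge-Amp\`ere
equation ($m=n$). H\"older continuity was obtained for $m=n$ by Guedj,
Ko\l odziej and Zeriahi \cite{GKZ}, and for $1<m<n$ by Nguyen \cite{N}. With
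$1/p+1/q=1$, the exponents in \cite{N} are
\begin{equation}\label{gamma}
 \gamma_r=\frac{r}{r+mq+\frac{pq(n-m)}{p-n/m}}=\frac{r\kappa_0}{1+r\kappa_0},
 \qquad \kappa_0:=\frac1n-\frac1{mp}.
\end{equation}
The second equality holds because $mq+\frac{pq(n-m)}{p-n/m}=\frac{mnp}{mp-n}$.
Our aim is a short proof of the main theorem of \cite{N}.

\begin{theorem}[Nguyen]\label{mthm}
Let $\phi\in C^{1,1}(\partial\Omega)$ and let $u$ solve \eqref{heq}.
\begin{enumerate}
\item[(a)] If $f$ is bounded near $\partial\Omega$, then
$u\in Lip_\alpha(\bar\Omega)$ for all $0\le\alpha<2\gamma_1$.
\item[(b)] If $f\le C|\rho|^{-m\nu}$ near $\partial\Omega$, where
$0\le\nu<\frac12$, then $u\in Lip_\alpha(\bar\Omega)$ for all
$0\le\alpha<\gamma_2$.
\end{enumerate}
\end{theorem}

The proof in \cite{N} derives a stability theorem from the $m$-capacity, the
volume-capacity inequality and a De Giorgi iteration. It then establishes the
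regularity of a harmonic and of an $m$-subharmonic envelope. Finally it treats
(a) through the mass of $\Delta u$, and (b) through the $L^2$ norm of
$\nabla u$, using two different regularizations.

We need none of these steps. One application of the comparison principle shows
that an $m$-subharmonic function lying below $u$ on the boundary of an open set
$E$ exceeds $u$ in $E$ by at most $CV(E)^\kappa$, where $V$ is the volume and
$\kappa<\kappa_0$. We take for $E$ the set where a mollification of $u$ lies
well above $u$, and bound $V(E)$ by moving the mollifier onto a cutoff
function. Parts (a) and (b) come out of the same computation. Besides the basic
properties of $m$-subharmonic functions, we quote from potential theory only
the comparison principle and the existence theorem that defines $u$. Both are
also quoted in \cite{N}, and neither states any estimate or modulus of
continuity.

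Several authors have returned to the problem. Charabati \cite{Ch}, building on
\cite{N}, dropped the hypotheses on $f$ near $\partial\Omega$. He obtained
$\alpha<\gamma_1$, and $\alpha<\min\{\frac12,2\gamma_1\}$ when $p\ge 2n/m$.
More general measures are treated with capacities in \cite{BZ, KN}, and with
Sobolev inequalities and iteration in \cite{WZ}. Closest to this note is the
work of Hu and Zhou \cite{HZ} on the case $m=n$. They avoid the mass of
$\Delta u$, but use the stability theorem of \cite{GKZ}, and their exponent is
smaller than $2\gamma_1$. With one more lemma our method gives the following
stronger statement, which to our knowledge is new. It is not used in the proof
of Theorem~\ref{mthm}.

\begin{theorem}\label{general}
If $\phi$ is Lipschitz and $0\le f\in L^p(\Omega)$, $p>n/m$, then the solution
of \eqref{heq} belongs to $Lip_\alpha(\bar\Omega)$ for all
$0\le\alpha<2\gamma_1$.
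\end{theorem}

Section~\ref{msub} fixes the notation and states the quoted results.
Section~\ref{stability} contains the estimate by the volume. In
Section~\ref{holder} we prove a general statement, Theorem~\ref{main}, and
deduce Theorem~\ref{mthm} from it. The proof of Theorem~\ref{general} comes
last.

\section*{Acknowledgements}

Several ideas are borrowed. The comparison of $u$ with its regularization is
the scheme of \cite{GKZ}, and the barriers are those of \cite{BT, N}. Auxiliary
equations whose density is cut off to a set go back to Ko\l odziej. They are
used in \cite[Proposition 2.1]{DK}, in \cite{GPT}, and, for sets of the form
$\{u<v-\varepsilon\}$ on compact Hermitian manifolds, in \cite{Da}. For $m=n$
and pseudoconvex $E$, Proposition~\ref{vol} is essentially known; see
\cite{WWZ} and \cite[Theorem 3.1]{HZ}. The reduction of $\int(u_\delta-u)$ to a
boundary layer of width $\delta$ is in \cite{HZ}, as is the use of the small
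volume of a neighborhood of a boundary point. A layer wider than the scale of
regularization occurs in \cite{KN}. Lemma~\ref{crit} is known, see \cite{Z} and
\cite[Lemma 2.1]{HZ}; we include a proof.

\section{$m$-subharmonic functions}\label{msub}

We write $V$ for the Lebesgue measure and $Lip_\alpha(\bar\Omega)$ for the
$\alpha$-H\"older continuous functions on $\bar\Omega$. We also set
$$
 d_\Omega(z)=\dist(z,\partial\Omega),\qquad
 \Omega_\delta=\{z\in\Omega: d_\Omega(z)>\delta\}.
$$
Constants $C$ may depend on the data in \eqref{heq} and on the chosen
exponents, but not on points, sets or scales.

\subsection{Basic properties}
A $C^2$ function $v$ is $m$-subharmonic ($m$-sh) if
$(dd^cv)^k\wedge\beta^{n-k}\ge0$ for $1\le k\le m$. A general subharmonic
function $v$ is $m$-sh if
$dd^cv\wedge dd^cv_1\wedge\dots\wedge dd^cv_{m-1}\wedge\beta^{n-m}\ge0$ for all
$m$-sh $v_j$ of class $C^2$. These functions form a convex cone, which contains
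the plurisubharmonic functions and is stable under composition with convex
increasing functions. The mixed Hessian measures of continuous $m$-sh functions
are well defined and nonnegative, so for such functions
\begin{equation}\label{add}
 H(v+w)\ge H(w).
\end{equation}
See \cite{Bl} for these facts.

Fix a smooth radial $\theta\ge0$ of integral $1$, supported in the unit ball,
and put $g_\delta(z)=\int g(z-\delta\zeta)\theta(\zeta)\,dV(\zeta)$. If $v$ is
$m$-sh in $\Omega$, then $v_\delta$ is $m$-sh and $v_\delta\ge v$ in
$\Omega_\delta$. Since $\theta$ is even, Taylor's formula gives
$|g_\delta-g|\le C\delta^2\|D^2g\|_\infty$ for $g\in C^{1,1}(\bC^n)$. In
particular,
\begin{equation}\label{cut}
 |\chi_\delta-\chi|\le C\delta^2t^{-2}
 \quad\text{if }\chi=(\one_U)_t\text{ for an open set }U.
\end{equation}
Also, for $g\in C(\bar\Omega)$ and $\chi\in C_c(\Omega_\delta)$, Fubini's
theorem gives
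\begin{equation}\label{fub}
 \int\chi\,(g_\delta-g)\,dV=\int_\Omega(\chi_\delta-\chi)\,g\,dV.
\end{equation}

\subsection{$m$-pseudoconvex domains}
Strong $m$-pseudoconvexity means that $\Omega=\{\rho<0\}$, where $\rho$ is
$C^2$ near $\bar\Omega$, $d\rho\ne0$ on $\partial\Omega$, and for some
$\sigma>0$
\begin{equation}\label{rho}
 (dd^c\rho)^k\wedge\beta^{n-k}\ge\sigma\beta^n
 \quad\text{on }\bar\Omega,\quad 1\le k\le m.
\end{equation}
Multiplying $\rho$ by a large constant, we may assume that $\rho-|z|^2$ is
$m$-sh. Note that $|\rho|$ is comparable to $d_\Omega$ in $\Omega$, and that
$V(\Omega\setminus\Omega_t)\le Ct$ for all $t>0$.

\subsection{Comparison principle and existence}

\begin{theorem}[{\cite{Bl}, \cite[Theorem 1.5]{DK}}]\label{cp}
Let $E\subset\bC^n$ be bounded and open, and let $v,w\in SH_m(E)\cap C(\bar E)$.
If $v\le w$ on $\partial E$ and $H(v)\ge H(w)$ in $E$, then $v\le w$ in $E$.
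\end{theorem}

\begin{theorem}[{\cite[Theorem 2.10]{DK}}]\label{ex}
The problem \eqref{heq} has a solution for all continuous boundary data and
every nonnegative density in $L^s(\Omega)$, $s>n/m$.
\end{theorem}

\section{Stability estimates}\label{stability}

Let $W(g)\le0$ denote the solution with density $g$ and zero boundary values.
Because $H$ is homogeneous, the boundedness of each $W(g)$ already implies a
uniform bound.

\begin{lemma}\label{unif}
For each $s>n/m$ there is $C$ such that $\|W(g)\|_\infty\le C\|g\|_{L^s}^{1/m}$
for all $0\le g\in L^s(\Omega)$.
\end{lemma}

\begin{proof}
We have $W(\lambda^mg)=\lambda W(g)$ for $\lambda\ge0$. So if the lemma fails,
there are $g_j\ge0$ with $\|g_j\|_{L^s}=1$ and $\|W(g_j)\|_\infty\ge4^j$. Then
$g=\sum_{j\ge1}2^{-jm}g_j$ is in $L^s$, and Theorem~\ref{cp} gives
$W(g)\le2^{-j}W(g_j)$ for every $j$. This contradicts the boundedness of
$W(g)$.
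\end{proof}

From now on $u$ is the solution of \eqref{heq}, and $0<\kappa<\kappa_0$ is
fixed. Since $n\ge3$, we have $\kappa<\frac13$.

\begin{proposition}\label{vol}
If $E\subset\Omega$ is open, $v\in SH_m(E)\cap C(\bar E)$ and $v\le u$ on
$\partial E$, then
$$
 v-u\le C\,V(E)^\kappa\quad\text{in }E,
$$
with $C$ independent of $E$ and $v$.
\end{proposition}

\begin{proof}
Let $w=W(f\one_E)$. Then $v+w\le u$ on $\partial E$, and $H(v+w)\ge H(w)=H(u)$
in $E$. Hence $v-u\le-w$ in $E$, by Theorem~\ref{cp}. Define $s$ by
$1/s=1/p+m\kappa$. The condition $\kappa<\kappa_0$ says exactly that $s>n/m$.
Lemma~\ref{unif} and H\"older's inequality give
$$
 -w\le C\|f\one_E\|_{L^s}^{1/m}\le C\|f\|_{L^p}^{1/m}\,V(E)^\kappa,
$$
which proves the proposition.
\end{proof}

\begin{remark}
The Monge-Amp\`ere equation would serve equally well here. Let $w$ be the
plurisubharmonic solution of $(dd^cw)^n=(f\one_E)^{n/m}\beta^n$ with zero
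boundary values in a fixed ball containing $\bar\Omega$ \cite{K1}. Then
$H(w)\ge f\one_E\beta^n$ by the inequality for mixed Monge-Amp\`ere measures
\cite{K2}, and the argument of Lemma~\ref{unif} in $L^{sm/n}$ gives the same
bound on $w$. Thus Proposition~\ref{vol} does not depend on the Hessian
estimates behind Theorem~\ref{ex}.
\end{remark}

\section{H\"older continuity of the solution}\label{holder}

When $\phi\in C^{1,1}(\partial\Omega)$, we extend it to a compactly supported
$C^{1,1}$ function on $\bC^n$ (see \cite[Lemma 6.38]{GT}), still called $\phi$.

\begin{theorem}\label{main}
Let $\phi\in C^{1,1}(\partial\Omega)$ and $\frac12\le a\le1$. Suppose that
\begin{equation}\label{bar}
 |u-\phi|\le C|\rho|^a\quad\text{in }\Omega.
\end{equation}
Then $u\in Lip_\alpha(\bar\Omega)$ for all
$0\le\alpha<\dfrac{2a\kappa_0}{a+\kappa_0}$.
\end{theorem}

We say that $u$ is \emph{$a$-H\"older at the boundary} if
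$|u(z)-u(\xi)|\le C|z-\xi|^a$ for all $z\in\bar\Omega$ and
$\xi\in\partial\Omega$. Passing through a boundary point nearest to $x$, we
then get
\begin{equation}\label{bdy}
 |u(x)-u(y)|\le C\big(d_\Omega(x)+|x-y|\big)^a,\qquad x,y\in\bar\Omega.
\end{equation}

\begin{lemma}\label{crit}
Let $0<\alpha<1$. If $u$ is $\alpha$-H\"older at the boundary and
$|u_\delta-u|\le C\delta^\alpha$ in $\Omega_\delta$ for $0<\delta\le1$, then
$u\in Lip_\alpha(\bar\Omega)$.
\end{lemma}

\begin{proof}
As $u$ is bounded, the second hypothesis holds for all $\delta>0$. Let
$\omega(r)=\sup\{|u(x)-u(y)|:x,y\in\bar\Omega,\ |x-y|\le r\}$. For
$z\in\Omega_\delta$,
$$
 |\nabla u_\delta(z)|
 =\frac1\delta\Big|\int\big(u(z-\delta\zeta)-u(z)\big)\nabla\theta(\zeta)\,
 dV(\zeta)\Big|\le C_0\frac{\omega(\delta)}{\delta}.
$$
Fix $K\ge1$ with $C_0K^{\alpha-1}\le\frac12$. Let $|x-y|\le r$ and $\delta=Kr$.
If $d_\Omega(x)\le2\delta$, we use \eqref{bdy}. Otherwise the segment $[x,y]$
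lies in $\Omega_\delta$, and we replace $u$ by $u_\delta$ at its endpoints. The
two cases together give
$$
 \omega(r)\le C(Kr)^\alpha+C_0K^{-1}\omega(Kr).
$$
So $h(r)=\omega(r)/r^\alpha$ satisfies $h(r)\le C'+\frac12h(Kr)$, and hence
$h(r)\le2C'+2^{-j}h(K^jr)$ for all $j$. Since $\omega$ is bounded, the last
term tends to $0$. Thus $h\le2C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to treat $\alpha=2a\kappa/(a+\kappa)$. As $\kappa<a$, we have
$\alpha<a$. By \eqref{bar}, $u$ is $a$-H\"older at the boundary.

Let $0<\delta\le t\le1$. By \eqref{bdy} there is $C_1>0$ such that
$u_\delta-u\le C_1t^a$ on $\Omega_\delta\setminus\Omega_{4t}$. Therefore the
open set
$$
 E=\{z\in\Omega_\delta:\ u_\delta(z)-u(z)>C_1t^a\}
$$
lies in $\Omega_{4t}$, and $u_\delta-C_1t^a=u$ on $\partial E$.
Proposition~\ref{vol} yields
\begin{equation}\label{sup}
 0\le u_\delta-u\le C_1t^a+C\,V(E)^\kappa\quad\text{in }\Omega_\delta.
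\end{equation}

To bound $V(E)$, take $\chi=(\one_{\Omega_{3t}})_t\ge0$. It has compact support
in $\Omega_\delta$ and equals $1$ on $\Omega_{4t}\supset E$. The difference
$\chi_\delta-\chi$ vanishes outside the layer $\Omega\setminus\Omega_{5t}$.
This layer has volume at most $Ct$, and $|u-\phi|\le Ct^a$ on it. Using
\eqref{fub} with $g=u-\phi$, and then \eqref{cut}, we obtain
\begin{align*}
 C_1t^a\,V(E)&\le\int\chi\,(u_\delta-u)\,dV\\
 &=\int_\Omega(\chi_\delta-\chi)(u-\phi)\,dV+\int\chi\,(\phi_\delta-\phi)\,dV\\
 &\le C\delta^2t^{-2}\cdot t^a\cdot t+C\delta^2\ \le\ C\delta^2t^{a-1}.
\end{align*}
Thus $V(E)\le C\delta^2/t$. Now choose $t=\delta^{\alpha/a}\in[\delta,1]$. Then
$t^a=(\delta^2/t)^\kappa=\delta^\alpha$, so \eqref{sup} becomes
$0\le u_\delta-u\le C\delta^\alpha$ in $\Omega_\delta$. Lemma~\ref{crit}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm}]
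Put $\nu=0$ in case (a). In both cases $f\le C|\rho|^{-m\nu}$ outside a compact
set $F\subset\Omega$. We verify \eqref{bar} with $a=1-\nu$.

Choose $A>0$ such that $A|z|^2\pm\phi$ are convex. Then $A\rho\pm\phi$ are
$m$-sh. The subharmonic function $u+A\rho-\phi$ vanishes on $\partial\Omega$,
so $u-\phi\le A|\rho|$. For the lower bound, note that
$$
 dd^c(-|\rho|^a)=a|\rho|^{-\nu}dd^c\rho
 +a\nu|\rho|^{-1-\nu}d\rho\wedge d^c\rho,
$$
where the last form is semipositive. Hence, for $B>0$, the function
$b=\phi+A\rho-B|\rho|^a$ is $m$-sh, and
$H(b)\ge\sigma(aB)^m|\rho|^{-m\nu}\beta^n$ by \eqref{add} and \eqref{rho}. If
$B$ is large, then $H(b)\ge f\beta^n$ in $\Omega\setminus F$ and $b\le u$ on
$F\cup\partial\Omega$. Theorem~\ref{cp} on $\Omega\setminus F$ shows that
$b\le u$ in $\Omega$. This proves \eqref{bar}.

The bound $2a\kappa_0/(a+\kappa_0)$ in Theorem~\ref{main} increases with $a$.
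By \eqref{gamma} it equals $2\gamma_1$ at $a=1$ and $\gamma_2$ at $a=\frac12$.
Both (a) and (b) follow.
\end{proof}

\bigskip

The rest of the note is devoted to Theorem~\ref{general}. For a general density
the barrier $b$ is not available. Instead we confine $E$ to a small ball, by
means of the functions
$$
 \psi_\xi(z)=\rho(z)-|z-\xi|^2,\qquad \xi\in\bar\Omega,
$$
which are negative and $m$-sh in $\Omega$.

\begin{lemma}\label{loc}
Let $0<\eta\le\frac12$, let $G\subset\Omega$ be open, and let
$v\in SH_m(G)\cap C(\bar G)$ satisfy $v<u$ on $\partial G$. Suppose that
$M:=\sup_G(v-u)/|\rho|^\eta$ is positive. Then there are an open set
$E\Subset G$ and a point $z_0\in E$ such that, with $t=|\rho(z_0)|$ and
$S=Mt^\eta$,
\begin{enumerate}
\item[(i)] $S\le C\,V(E)^\kappa$, where $C$ is independent of $G$ and $v$;
\item[(ii)] $v-u>S/2$, \ $|\rho|>2^{-1/\eta}t$ \ and \ $|z-z_0|^2<2t$ \ on $E$.
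\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{v\ge u\}$ is compact in $G$, so $M$ is attained at some $z_0\in G$.
Put
$$
 \tilde v=v-\frac S2+\frac{S}{4t}\,\psi_{z_0},\qquad
 E=\{z\in G:\tilde v(z)>u(z)\}\Subset G.
$$
Then $\tilde v=u$ on $\partial E$ and $(\tilde v-u)(z_0)=S/4$, so (i) follows
from Proposition~\ref{vol}. For $z\in E$ and $x=|\rho(z)|/t$ we have
$$
 \frac12+\frac x4+\frac{|z-z_0|^2}{4t}<\frac{(v-u)(z)}{S}\le x^\eta
 \le\max\{1,\sqrt x\}\le1+\frac x4,
$$
which gives the three inequalities in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
It suffices to check the two hypotheses of Lemma~\ref{crit} for
$\alpha=2\kappa/(1+\kappa)$. Note that $\alpha<\frac12$ and $\alpha<n\kappa$.

\emph{The boundary estimate.} Let $L$ be a Lipschitz constant of $\phi$, and
let $\xi\in\partial\Omega$. The function $b_\xi=-L|\psi_\xi|^{1/2}$ is $m$-sh,
satisfies $|b_\xi(z)|\le C|z-\xi|^{1/2}$, and equals $-L|z-\xi|$ on
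$\partial\Omega$. The maximum principle gives $u+b_\xi\le\phi(\xi)$ in
$\Omega$. For the lower bound, consider Lemma~\ref{loc} with $G=\Omega$,
$\eta=\alpha$ and $v=\phi(\xi)+b_\xi-\varepsilon$, where $\varepsilon>0$. If
$M>0$, then $Mt^\alpha\le CV(E)^\kappa\le Ct^{n\kappa}$. As $t$ is bounded,
$M\le C$ in any case. Letting $\varepsilon\to0$, we get
$$
 b_\xi-C|\rho|^\alpha\le u-\phi(\xi)\le-b_\xi .
$$
Hence $u$ is $\alpha$-H\"older at the boundary.

\emph{The estimate of $u_\delta-u$.} By \eqref{bdy} there is $C_1$ such that
$u_\delta-u<C_1\delta^\alpha$ on $\Omega_\delta\setminus\Omega_{4\delta}$.
Consider Lemma~\ref{loc} with $G=\Omega_{4\delta}$, $\eta=\alpha/2$ and
$v=u_\delta-C_1\delta^\alpha$. It is enough to prove that $M\le C\delta^\alpha$,
and we may assume that $M>0$.

Put $r=\frac14\dist(E,\partial\Omega)\ge\delta$. Since $z_0\in E$, (ii) shows
that $r$ is comparable to $t$. Let $\chi=(\one_U)_r$, where $U$ is the open
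$r$-neighborhood of $E$. Then $\chi=1$ on $E$, and $\chi$ has compact support
in $\Omega_\delta$. Moreover, $\chi_\delta-\chi$ is supported in a ball of
radius $\sqrt{2t}+3r\le C\sqrt t$, whose volume is at most $Ct^n$. By (ii),
\eqref{fub}, \eqref{cut} and the boundedness of $u$,
$$
 \frac S2\,V(E)\le\int\chi\,(u_\delta-u)\,dV
 =\int_\Omega(\chi_\delta-\chi)\,u\,dV\le C\delta^2t^{n-2}\le C\delta^2t,
$$
where the last step uses $n\ge3$. Together with (i) this gives
$S^{1+\kappa}\le C(\delta^2t)^\kappa$, that is,
$Mt^{\alpha/2}\le C\delta^\alpha t^{\alpha/2}$. Thus $M\le C\delta^\alpha$, as
required.
\end{proof}

\end{document}
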